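\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hb}{\overline{H}}

\begin{document}
\title{Short proofs of the Ma--Xie theorems on irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Xie proved that every $d$-regular multigraph on $n$ vertices has a spanning subgraph in which each of the degrees $0,\dots,d$ occurs $\frac{n}{d+1}\pm 2d^2$ times, and that such a subgraph can be found in time $O_d(n^{d+1})$. For $d=3$ they reduced the error to $2$, as conjectured by Alon and Wei.

We give short, self-contained proofs of both theorems. The first proof uses one kind of local change, found by one application of the pigeonhole principle. It gives an error less than $d(d+1)$ and running time $O_d(n)$. The second proof minimizes the sum of the squared errors and needs no structure theory of cubic multigraphs.
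\end{abstract}

\section{Introduction}
Multigraphs in this paper are finite and loopless, and graphs are simple. We write $m(H,k)$ for the number of vertices that have degree $k$ in $H$.

A spanning subgraph of a $d$-regular graph has $d+1$ degrees at its disposal. Alon and Wei conjectured that all of them can be made to occur almost equally often.

\begin{conjecture}[Alon--Wei \cite{AW}]\label{conj}
If $G$ is a $d$-regular graph with $n$ vertices, then some spanning subgraph $H$ of $G$ has $|m(H,k)-\frac{n}{d+1}|\le 2$ for $k=0,\dots,d$.
\end{conjecture}

The estimate $m(H,k)=(1+o(1))\frac{n}{d+1}$ was obtained in successively wider ranges of $d$ by Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}, by Alon and Wei \cite{AW}, and by Fox, Luo and Pham \cite{FLP}. Montgomery, Pokrovskiy and Sudakov \cite{MPS} proved it for all $d=o(n)$. Cao, Tang and Wu \cite{CTW} proved Conjecture~\ref{conj} itself for $d\le n^{1/12-\varepsilon}$ and large $n$, and Lu\v{z}ar, Przyby\l{}o and Sot\'ak \cite{LPS} found the optimal error for every cubic graph. All these results concern simple graphs.

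Ma and Xie \cite{MX} gave the first error bound that does not depend on $n$. Their bound is $2d^2$, it holds for all $d$-regular multigraphs, and it comes with an algorithm of running time $O_d(n^{d+1})$. We know of no other proof of this theorem. Our main purpose is to give a short proof of it in the following stronger form; note that $d(d+1)\le 2d^2$.

\begin{theorem}\label{thm1}
Let $d\ge1$ and let $G$ be a $d$-regular multigraph with $n$ vertices. In time $O_d(n)$ one can find a spanning subgraph $H$ of $G$ with
\[
\Bigl|m(H,k)-\frac{n}{d+1}\Bigr|<d(d+1)\qquad(0\le k\le d).
\]
\end{theorem}

The proof is a local search, as in \cite{MX}, and it owes several ideas to that paper: the irregularity vector, its symmetry under complementation, the use of a gap among its entries, and the double count over intervals of large entries. None of the results of \cite{MX} is assumed.

Two changes make the argument short. First, Ma and Xie show that large entries of both signs occur, find one of four kinds of configurations, and analyse edges and multi-stars separately. We let every vertex take part in a single count, which always produces the same kind of star. Second, they distinguish two kinds of improvement and decide between them by a case analysis on signs. We measure instead the excess of the entries over fixed levels. The effect of the star is then a sum of three terms, and the search visibly stops after $O_d(n)$ steps.

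We also reprove the second main result of \cite{MX}.

\begin{theorem}[Ma--Xie \cite{MX}]\label{thm2}
Let $G$ be a cubic multigraph with $n$ vertices. In time $O(n)$ one can find a spanning subgraph $H$ of $G$ with $|m(H,k)-\frac n4|\le2$ for $0\le k\le 3$.
\end{theorem}

The original proof generates all cubic multigraphs by two operations and carries a subgraph through this induction by reductions among four states. Our proof uses neither the induction nor the states. It shows that a local minimum of $\sum_k(m(H,k)-\frac n4)^2$ already has the required property.

Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec:general} and~\ref{sec:cubic}, and Section~\ref{sec:remarks} contains two remarks. We write $[d]=\{1,\dots,d\}$.

\section{Irregularity vectors and switches}\label{sec:prelim}
Fix a $d$-regular multigraph $G$ with $n$ vertices. All subgraphs are spanning, and $\Hb$ is the subgraph formed by the edges of $G$ not in $H$. Following \cite{MX}, define the \emph{irregularity vector} of $H$ by
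\[
b_i=b_i(H)=\bigl|\{v: d_H(v)<i\}\bigr|-\frac{in}{d+1}\qquad(0\le i\le d+1).
\]
It depends only on the list of degrees, and $b_0=b_{d+1}=0$. The following facts are immediate from the definition and from $d_{\Hb}(v)=d-d_H(v)$.

\begin{proposition}\label{prop}
For every subgraph $H$:
\begin{enumerate}
\item[(1)] $m(H,k)-\frac{n}{d+1}=b_{k+1}-b_k$ for $0\le k\le d$;
\item[(2)] $b_i(\Hb)=-b_{d+1-i}(H)$ for $0\le i\le d+1$;
\item[(3)] lowering one term of the list of degrees from $i$ to $i-1$ adds $1$ to $b_i$ and changes no other entry.
\end{enumerate}
\end{proposition}

A \emph{switch at a vertex $u$} chooses a set of edges of $G$ incident with $u$, and moves each of them from $H$ to $\Hb$ or from $\Hb$ to $H$.

\section{Regular multigraphs: Theorem~\ref{thm1}}\label{sec:general}
Define levels $\gamma_d<\gamma_{d-1}<\dots<\gamma_0$ by
\[
\gamma_d=\tfrac12,\qquad \gamma_{r-1}=\gamma_r+r\quad(r\in[d]).
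\]
Then $\gamma_0=\frac12+\frac{d(d+1)}2$ and $\gamma_0+\gamma_1=d(d+1)$.

\begin{definition}
The \emph{excess} of $H$ over the level $\gamma_r$ is
\[
E_r(H)=\sum_{i=1}^d\max\{|b_i(H)|-\gamma_r,\,0\}.
\]
The \emph{potential} of $H$ is $\Phi(H)=(E_d(H),E_{d-1}(H),\dots,E_1(H))$. Potentials are compared lexicographically.
\end{definition}

By Proposition~\ref{prop}(2), $\Phi(\Hb)=\Phi(H)$. The theorem rests on the next lemma, which is proved in Subsections~\ref{sub:count} and~\ref{sub:star}.

\begin{lemma}\label{key}
Let $r\in[d]$. Suppose that exactly $r$ indices $i$ satisfy $|b_i(H)|\ge\gamma_r$, and that all of them satisfy $|b_i(H)|\ge\gamma_r+r$. Then some switch decreases $\Phi(H)$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm1} (assuming Lemma~\ref{key})]
Start with any subgraph and perform switches that decrease $\Phi$ until none is left. Let $H$ be the result. We claim that
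\begin{equation}\label{eq:few}
\text{for each $r\in[d]$, fewer than $r$ indices $i$ satisfy $|b_i|\ge\gamma_{r-1}$.}
\end{equation}
If not, take the largest $r$ for which this fails. At least $r$ indices satisfy $|b_i|\ge\gamma_r+r$. At most $r$ indices satisfy $|b_i|\ge\gamma_r$: this is trivial if $r=d$, and otherwise it is \eqref{eq:few} for $r+1$. So Lemma~\ref{key} applies, a contradiction.

By \eqref{eq:few}, every $|b_i|$ is less than $\gamma_0$, and all but at most one are less than $\gamma_1$ (also when $d=1$, as $b_0=b_2=0$). Hence
\[
\Bigl|m(H,k)-\frac{n}{d+1}\Bigr|\le|b_k|+|b_{k+1}|<\gamma_0+\gamma_1=d(d+1).
\]

It remains to bound the running time. Each $E_r$ is a multiple of $\frac1{2d+2}$, and we have $0\le E_d\le dn$ and $0\le E_d-E_r\le d\gamma_0$. So $\Phi$ takes $O_d(n)$ values, and the search has $O_d(n)$ steps. Trying all $2^dn$ switches at each step already gives time $O_d(n^2)$.

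For linear time, order the edges at each vertex. Let the \emph{type} of $u$ record which of its edges are parallel, which lie in $H$, and the $H$-degrees of their other ends. There are $O_d(1)$ types, and the type of $u$ determines how each switch at $u$ changes the vector $(b_i)$. Maintain this vector and a doubly linked list of the vertices of each type. It suffices to test one vertex from each list, and a switch at $u$ changes types only within distance two of $u$. Each step therefore takes time $O_d(1)$.
\end{proof}

\subsection{Counting runs}\label{sub:count}
For $A\subseteq[d]$ and $0\le k\le d$, let $A^{\downarrow}(k)$ be the largest $t\ge0$ such that $k,k-1,\dots,k-t+1$ all lie in $A$. Let $A^{\uparrow}(k)$ be the largest $t\ge 0$ such that $k+1,\dots,k+t$ all lie in $A$. Note that $A^{\downarrow}(k)\le\min\{k,|A|\}$.

Fix $\gamma>0$. For a subgraph $H$ put $P=\{i:b_i\ge\gamma\}$, $N=\{i:b_i\le-\gamma\}$ and
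\[
\sigma(H)=\sum_{v}\bigl(N^{\downarrow}(d_H(v))-P^{\downarrow}(d_H(v))\bigr).
\]

\begin{lemma}\label{count}
If $P\cup N\neq\emptyset$, then $\sigma(H)+\sigma(\Hb)>0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop}(2), passing to $\Hb$ exchanges $P$ with $N$ and reflects both. Thus $\sigma(\Hb)=\sum_v\bigl(P^{\uparrow}(d_H(v))-N^{\uparrow}(d_H(v))\bigr)$, and
\[
\sigma(H)+\sigma(\Hb)=W(P)-W(N),\quad\text{where}\quad W(A)=\sum_{k=0}^d\bigl(A^{\uparrow}(k)-A^{\downarrow}(k)\bigr)\,m(H,k).
\]
If $\{s+1,\dots,t\}$ is a maximal interval of $A$, then $A^{\uparrow}(k)=t-k$ and $A^{\downarrow}(k)=k-s$ for $s\le k\le t$. These ranges of $k$ are disjoint for different intervals, and both functions vanish outside them. So the interval contributes to $W(A)$ the amount
\[
\sum_{k=s}^t(s+t-2k)\,m(H,k)=\sum_{k=s}^t(s+t-2k)(b_{k+1}-b_k)=\sum_{i=s+1}^t(2b_i-b_s-b_{t+1}).
\]
Here we used Proposition~\ref{prop}(1), the identity $\sum_{k=s}^t(s+t-2k)=0$, and summation by parts. Since $s,t+1\notin A$, every term of the last sum is positive if $A=P$ and negative if $A=N$.
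\end{proof}

\subsection{Finding and deleting a star}\label{sub:star}

\begin{proof}[\bf Proof of Lemma~\ref{key}]
Take $\gamma=\gamma_r$, so that $|P|+|N|=r$. The hypothesis and the conclusion are unchanged when $H$ is replaced by $\Hb$. By Lemma~\ref{count} we may therefore assume that $\sigma(H)>0$. In particular $N\ne\emptyset$.

Let every vertex $v$ choose $N^{\downarrow}(d_H(v))$ of its edges in $H$ and send one token along each. Since $\sigma(H)>0$, some vertex $u$ receives more than $p:=P^{\downarrow}(d_H(u))$ tokens. Delete $p+1$ edges that brought a token to $u$. This is a switch at $u$, and $p+1\le|P|+1\le r$.

Fix $s\ge r$, so that $\gamma_s\le\gamma_r$. We follow $E_s$ while lowering the degrees one unit at a time, using Proposition~\ref{prop}(3).
\begin{itemize}
\item First lower the degrees of the neighbours of $u$. A neighbour $v$ loses at most $N^{\downarrow}(d_H(v))$ edges, so these $p+1$ steps raise only entries indexed by $N$. Those entries start at or below $-\gamma_r-r$, so they stay at or below $-\gamma_r$. Hence $E_s$ falls by exactly $p+1$.
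\item Next lower the degree of $u$ by $p$. This raises $E_s$ by at most $p$.
\item Finally lower the degree of $u$ once more. This adds $1$ to $b_j$, where $j=d_H(u)-p$, and so raises $E_s$ by at most $1$. By the definition of $p$ we have $j\notin P$, so $b_j<\gamma_r$ just before this step. Therefore $E_r$ rises by strictly less than $1$.
\end{itemize}
In total none of $E_d,\dots,E_{r}$ increases, and $E_r$ decreases. So $\Phi$ decreases.
\end{proof}

\section{Cubic multigraphs: Theorem~\ref{thm2}}\label{sec:cubic}
Now let $d=3$. We choose coordinates in which the basic edge deletions are unit steps, and then show that a local minimum of the squared error lies in the cube $[-1,1]^3$.

\subsection{Coordinates and reductions}
Let $V_k$ be the set of vertices of degree $k$ in $H$, let $m_k=|V_k|$, and put
\[
x=\frac{m_2-m_0}2,\qquad y=\frac{m_3-m_1}2,\qquad z=\frac{m_1+m_3-m_0-m_2}4 .
\]
Both $n$ and $m_1+m_3$ are even, so $x$, $y$ and $2z$ are integers. We have
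\begin{equation}\label{eq:xyz}
(m_0,m_1,m_2,m_3)=\tfrac n4(1,1,1,1)+(-x-z,\;z-y,\;x-z,\;y+z).
\end{equation}
Define
\[
\Psi(H)=\tfrac12\sum_{k=0}^3\bigl(m_k-\tfrac n4\bigr)^2=x^2+y^2+2z^2.
\]
Passing to $\Hb$ replaces $(x,y,z)$ by $(-y,-x,-z)$ and preserves $\Psi$.

An \emph{$ij$-edge} is an edge of $H$ whose ends have $H$-degrees $i$ and $j$. An \emph{$iji$-path} is a path of $H$ on three distinct vertices with $H$-degrees $i,j,i$ in this order. We use nine such \emph{pieces}. Deleting the edges of a piece changes $(x,y,z)$ as follows.
\[
\begin{array}{c|c@{\qquad}c|c@{\qquad}c|c}
12&(-1,0,0)&11&(-1,1,-1)&121&(-2,1,-1)\\
23&(0,-1,0)&22&(-1,-1,1)&131&(-1,0,-1)\\
13&(0,0,-1)&33&(1,-1,-1)&232&(-1,-2,1)
\end{array}
\]
A \emph{reduction} deletes one piece, or two pieces that have no degree in common. Two such pieces are vertex-disjoint, so their changes add. Call $H$ \emph{stable} if no reduction of $H$ or of $\Hb$ decreases $\Psi$. Then $\Hb$ is stable too, and single deletions show that:
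\begin{enumerate}
\item[(a)] there is no $12$-edge if $x\ge1$, no $23$-edge if $y\ge1$, and no $13$-edge if $z\ge1$;
\item[(b)] there is no $ii$-edge if $m_i-m_{i-1}\ge3$, as its deletion changes $\Psi$ by $4-2(m_i-m_{i-1})$.
\end{enumerate}

\subsection{Stable subgraphs}

\begin{lemma}\label{stable}
If $H$ is stable, then $|x|,|y|,|z|\le1$.
\end{lemma}

\begin{proof}
By complementation it suffices to prove the three upper bounds for all stable subgraphs. From \eqref{eq:xyz},
\[
m_1-m_0=x-y+2z,\qquad m_2-m_1=x+y-2z,\qquad m_3-m_2=-x+y+2z .
\]

\emph{Step 1: $y\le1$.} Suppose $y\ge2$, so $m_3\ge m_1+4$ and there is no $23$-edge. At most $m_1$ edges meet $V_1$, so there is a $33$-edge. By (b), $m_2\ge m_3-2>m_1$, so there is a $22$-edge as well. Deleting both changes $\Psi$ by $4-4y<0$, a contradiction.

\medskip
\emph{Step 2: $x\le1$.} Suppose $x\ge2$, so there is no $12$-edge. By Step 1 the following three cases are exhaustive.

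Assume first that $y\le-1$. After passing to $\Hb$ if $z<0$, we have
\[
x\ge1,\qquad y\le-1,\qquad z\ge0,\qquad x-y\ge3,\qquad x+2z\ge2.
\]
By (a) and (b), every vertex of $V_1$ has its neighbour in $V_3$. As $m_1>m_3$, there is a $131$-path. Deleting it changes $\Psi$ by $3-2x-4z<0$.

Assume next that $y\in\{0,1\}$ and there is a $22$-edge. By (b), $x+y-2z\le2$, so $z\ge0$ and $m_1>m_0$. Hence there is a $11$-edge or a $13$-edge. Deleting it together with the $22$-edge changes $\Psi$ by $4-4x<0$ or by $2-2x-2y<0$, respectively.

Assume finally that $y\in\{0,1\}$ and there is no $22$-edge. All edges at the nonempty set $V_2$ then go to $V_3$, so $y=0$ by (a), and $m_1=m_3$. If $m_2\le m_3$, then $z\ge1$ and $m_1-m_0\ge4$, and (a) and (b) leave no possible edge at $V_1$. So $m_2>m_3$, which gives a $232$-path. Also $m_1+2m_2>3m_3$, which gives a $11$-edge. Deleting both changes $\Psi$ by $5-4x<0$. Each case contradicts stability.

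\medskip
\emph{Step 3: $z\le1$.} Suppose $z\ge\frac32$, so there is no $13$-edge. Steps 1 and 2, applied to $H$ and $\Hb$, give $|x|,|y|\le1$, and therefore $m_1>m_2$ and $m_3>m_2$. Since $3m_3>2m_2$, there is a $33$-edge. Since $m_1>m_2$, there is a $11$-edge or a $121$-path. Deleting it together with the $33$-edge changes $\Psi$ by $8-8z<0$ or by $9-2x-8z<0$, respectively, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Start with any subgraph, and apply reductions to it or to its complement as long as they decrease $\Psi$. The result is stable, so Lemma~\ref{stable} and \eqref{eq:xyz} give $|m_k-\frac n4|\le2$ for all $k$.

For the running time, start with the subgraph from Theorem~\ref{thm1}. Then $\Psi=O(1)$, and $2\Psi$ is an integer, so only $O(1)$ reductions are made. Each is found in time $O(n)$ by listing which of the nine pieces occur in $H$ and in $\Hb$.
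\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The bound in Theorem~\ref{thm1} is quadratic because the gaps $1,2,\dots,d$ between the levels add up. A gap of size $r$ is used in Lemma~\ref{key} because all the leaves of the deleted star may have the same degree, in which case a single entry moves by as much as $r$. A version of that lemma with gaps of bounded size would give an error $O(d)$. We have not been able to prove one.

For cubic multigraphs, Ma and Xie also locate the four errors more precisely: those for degrees $0$ and $3$ can be placed in $[-2,\frac12]$, and those for degrees $1$ and $2$ in $[-\frac12,2]$. We do not reprove this refinement. Lemma~\ref{stable} gives a different one, namely that $|m_0-m_2|$, $|m_1-m_3|$ and $|m_1+m_3-\frac n2|$ can all be made at most $2$.

\end{document}
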